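# A short static proof of tightness for the two-dimensional Ising–Kac model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Iberti proved that the magnetisation field of the near-critical Ising–Kac model on the two-dimensional torus has uniformly bounded moments in every negative Hölder–Besov space, and that it converges to the $\Phi^4_2$ measure. Their proof goes through the Glauber dynamics and singular stochastic PDE. We give a short equilibrium proof of both results, for all temperatures in the critical window. It uses one exact Gaussian identity and two textbook Gaussian inequalities. It also gives uniform Gaussian tails, and needs only a Lipschitz interaction kernel.

## 1. Introduction

### The model and the results

Let $\mathfrak K:\mathbb R^2\to[0,\infty)$ be a nonzero, rotation invariant, Lipschitz function supported in $\{|y|\le3\}$. Let $N$ be a large integer, $\gamma=N^{-1/2}$, and $\Lambda_N=\{1-N,\dots,N\}^2\cong(\mathbb Z/2N\mathbb Z)^2$. For $z,\omega\in\Lambda_N$ set
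$$
\kappa(0)=0,\qquad \kappa(z)=\frac{\mathfrak K(\gamma z)}{\sum_{z'\neq0}\mathfrak K(\gamma z')}\quad(z\ne0),\qquad k_\omega=\sum_z\kappa(z)\cos\frac{\pi\,\omega\cdot z}{N}.
$$
Fix any $A\in\mathbb R$. The inverse temperature is
$$
\beta=1+\gamma^2(\mathfrak c_\gamma+A),\qquad \mathfrak c_\gamma=\frac14\sum_{\omega\ne0}\frac{\gamma^2k_\omega^2}{1-k_\omega}.
$$

The spins live on the lattice $\Lambda=N^{-1}\Lambda_N$ in the torus $\mathbb T^2=[-1,1]^2$. This lattice has $4\gamma^{-4}$ sites. For functions on $\Lambda$ write
$$
\int f=\gamma^4\sum_{x\in\Lambda}f(x),\qquad \langle f,g\rangle=\int fg,\qquad Kf(x)=\sum_z\kappa(z)f(x-z/N).
$$
The pairing is bilinear, also for complex functions. The Gibbs measure gives $\sigma\in\{\pm1\}^\Lambda$ a probability proportional to $e^{H(\sigma)}$, where
$$
H(\sigma)=\frac\beta2\sum_{x\in\Lambda}\sigma(x)K\sigma(x)=\frac{\beta}{2\gamma^4}\langle\sigma,K\sigma\rangle .
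$$
Its expectation is denoted by $\mathbf E$. The fluctuation field is $X_\gamma=\gamma^{-1}K\sigma$. It is extended to $\mathbb T^2$ by
$$
X_\gamma(x)=\frac14\sum_{\omega\in\Lambda_N}\langle X_\gamma,e_{-\omega}\rangle\,e_\omega(x),\qquad e_\omega(x)=e^{i\pi\omega\cdot x}.
$$

The space $\mathcal C^{-\nu}$ is the completion of the smooth functions in the norm
$$
\|f\|_{\mathcal C^{-\nu}}=\sup_{j\ge-1}2^{-j\nu}\|\delta_jf\|_{L^\infty(\mathbb T^2)} .
$$
The Littlewood–Paley blocks $\delta_j$ have uniformly bounded Fourier multipliers $\chi_j$. These are supported in $\{\frac34 2^j\le|\omega|\le\frac83 2^j\}$ for $j\geq0$, and in $\{|\omega|\le\frac43\}$ for $j=-1$.

This is the setting of Hairer and Iberti [HI], except that they take $\mathfrak K$ twice differentiable.

**Theorem 1.** *For every $\nu>0$ there is $c_\nu>0$ such that*
$$
\limsup_{\gamma\to0}\mathbf E\exp\big(c_\nu\|X_\gamma\|_{\mathcal C^{-\nu}}^2\big)<\infty .
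$$
*In particular, $\limsup_{\gamma\to0}\mathbf E\|X_\gamma\|^r_{\mathcal C^{-\nu}}<\infty$ for all $r>0$, and the laws of $X_\gamma$ are tight in $\mathcal C^{-\nu}$.*

The last sentence is the main theorem of [HI], their Theorem 2.1.

Our proof also identifies the limit. Put
$$
D=\frac{\int_{\mathbb R^2}|y|^2\mathfrak K(y)\,dy}{4\int_{\mathbb R^2}\mathfrak K(y)\,dy}.
$$
The usual normalisation [MW] is $D=1$. Let $\Phi$ be the centred Gaussian field on $\mathbb T^2$ with covariance $(1-D\Delta)^{-1}$, and let $\Phi_R$ be its projection on the frequencies $|\omega|\le R$. The $\Phi^4_2$ measure $\mu$ has density proportional to $e^{-U^0}$ with respect to the law of $\Phi$, where
$$
U^0=\int_{\mathbb T^2}\Big(\frac1{12}{:}\Phi^4{:}-\frac{a^0}2{:}\Phi^2{:}\Big)dx,\qquad
a^0=A+1+\lim_{R\to\infty}\Big(\sum_{0<|\omega|\le R}\frac1{4D\pi^2|\omega|^2}-\mathbb E\,\Phi_R(0)^2\Big).
$$
The term $1$ in $a^0$ cancels the mass of $\Phi$, and the last term converts to the Wick ordering convention of [HI]. So for $D=1$ this is their limiting measure.

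**Theorem 2.** *For every $\nu>0$, the law of $X_\gamma$ converges weakly to $\mu$ on $\mathcal C^{-\nu}$.*

### Previous work

Simon and Griffiths [SG] first approximated $\Phi^4_2$ by Ising models. For the Kac model on $\mathbb Z^2$, Cassandro, Marra and Presutti [CMP] proved convergence of correlation functions by correlation inequalities. Their condition on the temperature corresponds to sufficiently negative $A$. Mourrat and Weber [MW] proved that the Glauber dynamics converges to the dynamical $\Phi^4_2$ model of Da Prato and Debussche [DPD].

The only proof I know for all $A$ is that of [HI], which is also the reference given in the recent paper [CY]. Its moment bound combines the estimates of [MW] on renormalised powers of the linearised jump process, a lattice version of the nonlinear energy estimate of Tsatsoulis and Weber [TW], and a calculus of discrete Besov spaces. To identify the limit it further uses the main theorem of [MW] and the ergodicity theorem of [TW].

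### What is new

The main contribution is the proof, which uses none of these results. It has no dynamics, martingales, PDE estimates, discrete Besov spaces or correlation inequalities. The Gaussian tail bound and the weaker assumption on $\mathfrak K$ are by-products. There are three steps.

1. A Hubbard–Stratonovich transformation rewrites the spin system as a Gaussian field with an explicit weight $F$.
2. Outside an event of probability $O(\exp(-c\gamma^{-1/16}))$, the weight equals $(1+o(1))e^{-V}$. Here $V$ is an ordinary cut-off $\Phi^4_2$ interaction, to which Nelson's argument applies.
3. The exceptional event is negligible, because $\|F\|_{3/2}\le\exp(C\log^8\gamma^{-1})$.

The transformation is classical. It is due to Stratonovich and Hubbard [Hu] and, for Ising models, to Kac and Siegert. Ellis and Newman [EN] used it for critical Curie–Weiss fluctuations. Section 4 is Nelson's argument [N], given in full.

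The obstacle to this route is that $K$ is never positive semidefinite, and its negative eigenvalues can be of order one. Shifting $K$ by a multiple of the identity would then make the auxiliary field of order one at each site, which rules out expanding $\log\cosh$. We instead let the negative modes be imaginary. This device is also known. For example, Yi [Y] combines it with the same completion of the square, for approximate counting. The new estimate is step 3 (Lemma 6), which shows that the imaginary modes do no harm in the critical window.

### Tools and conventions

Let $(\xi_\omega)_{\omega\in\mathbb Z^2}$ be independent real standard Gaussians. We write $\mathbb P$, $\mathbb E$ and $\|\cdot\|_r$ for the associated probability, expectation and $L^r$ norms. Besides elementary Fourier analysis, we use two standard facts about functions of finitely many $\xi_\omega$.

* **Hypercontractive tail bound** [J, Theorem 6.7]. If $P$ is a real or complex polynomial of degree at most $4$, then $\mathbb P(|P|>t\|P\|_2)\le Ce^{-c\sqrt t}$ for all $t>0$, with universal constants.
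* **Gaussian concentration** [BLM, Theorem 5.6]. If $d$ is real and $\ell$-Lipschitz for the Euclidean norm, then $\mathbb P(d>\mathbb Ed+t)\le e^{-t^2/(2\ell^2)}$ for all $t>0$.

Throughout, $\gamma$ is sufficiently small and $L=\log\gamma^{-1}$. The constants $c,C>0$ depend only on $\mathfrak K$, $A$ and the $\chi_j$. Until Section 7, sums over $\omega$ run over $\Lambda_N$.

## 2. The spectrum of the interaction

For $\omega\ne0$ put $p_\omega=\gamma^2k_\omega/(1-k_\omega)$.

**Lemma 3.**

(a) *$p_\omega\ge-\gamma^2/2$, and $p_\omega>0$ when $|\omega|\le\gamma^{-1/2}$.*

(b) *For fixed $\omega\ne0$, $p_\omega\to(D\pi^2|\omega|^2)^{-1}$ as $\gamma\to0$.*

(c) *$\sum_{R\le|\omega|<2R}|p_\omega|^s\le CR^{2-2s}$ for all $R\ge1$ and $s\in[1,2]$.*

*Proof.* The discrete gradient $\nabla\kappa$ is supported on $O(\gamma^{-2})$ edges. It is $O(\gamma^2)$ on the four edges at the origin and $O(\gamma^3)$ elsewhere. Hence $\sum|\nabla\kappa|\le C\gamma$ and $\sum|\nabla\kappa|^2\le C\gamma^4$. Its Fourier transform at $\omega$ has modulus at least $c\gamma^2|\omega||k_\omega|$. The triangle inequality and Parseval's identity therefore give
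$$
\gamma|\omega||k_\omega|\le C,\qquad \sum_\omega\gamma^4|\omega|^2k_\omega^2\le C.\tag{1}
$$

Let $M_\gamma$ be the probability measure with mass $\kappa(z)$ at $\gamma z$. Then $k_\omega$ is its characteristic function at $\pi\gamma\omega$. The measures $M_\gamma$ are supported in $\{|y|\le 3\}$. They converge weakly to the probability density proportional to $\mathfrak K$, whose covariance is $2D\,\mathrm{Id}$. It follows that
$$
c\min(1,\gamma^2|\omega|^2)\le1-k_\omega\le C\gamma^2|\omega|^2.\tag{2}
$$
Indeed, expanding the cosine gives the upper bound, and the lower bound for small $\gamma|\omega|$. For large $\gamma|\omega|$ use (1). In the remaining compact range, the characteristic functions converge uniformly to that of a density, which is less than $1$ away from the origin.

The same expansion of the cosine gives (b). Part (a) follows from $k_\omega\ge-1$ and (2). Finally, (2) gives $|p_\omega|\le C(|\omega|^{-2}+\gamma^2|k_\omega|)$. With (1) this proves (c) for $s=2$, and Hölder's inequality gives the other cases. ∎

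We now add a unit mass. Put
$$
\lambda=1-\gamma^2,\qquad q_\omega=\frac{\gamma^2k_\omega}{1-\lambda k_\omega},\qquad \rho=\frac14\sum_\omega q_\omega,\qquad a=A+1+\mathfrak c_\gamma-\rho .
$$
Then $q_0=1$, and $q_\omega=p_\omega/(1+p_\omega)$ for $\omega\ne0$. By Lemma 3, $q_\omega>0$ for $|\omega|\le\gamma^{-1/2}$, and
$$
q_\omega\ge-\frac{\gamma^2}{2-\gamma^2},\qquad \sum_{R\le|\omega|<2R}|q_\omega|^s\le CR^{2-2s}\quad(R\geq1,\ 1\le s\le2).\tag{3}
$$
In particular $\sum_\omega|q_\omega|\le CL$.

The temperature shift $\mathfrak c_\gamma$ matches $\rho$ up to a bounded error. Indeed, $\kappa(0)=0$ gives $\sum_{\omega\neq0}k_\omega=-1$, so
$$
4\mathfrak c_\gamma=\sum_{\omega\ne0}(p_\omega-\gamma^2k_\omega)=\gamma^2+\sum_{\omega\ne0}p_\omega .
$$
Since $p_\omega-q_\omega=p_\omega q_\omega$, we get
$$
a=A+\frac{3+\gamma^2}4+\frac14\sum_{\omega\ne0}p_\omega q_\omega=O(1).\tag{4}
$$
The terms defining $\mathfrak c_\gamma$ are nonnegative, so $\mathfrak c_\gamma\to\infty$ by Lemma 3(b) and Fatou's lemma. Therefore
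$$
0\le\beta-\lambda=\gamma^2(\rho+a)\le C\gamma^2L.\tag{5}
$$

## 3. The Gaussian representation

The real functions $b_\omega(x)=\frac12\big(\cos(\pi\omega\cdot x)+\sin(\pi\omega\cdot x)\big)$, for $\omega\in\Lambda_N$, form an orthonormal basis for $\langle\cdot,\cdot\rangle$. Since $\kappa$ is even, $Kb_\omega=k_\omega b_\omega$. We write $f_\omega=\langle f,b_\omega\rangle$. If $(t_\omega)$ is invariant under $\omega\mapsto-\omega$ modulo $2N$, then
$$
\sum_\omega t_\omega b_\omega(x)b_\omega(y)=\frac14\sum_\omega t_\omega\cos\big(\pi\omega\cdot(x-y)\big),\qquad x,y\in\Lambda.\tag{6}
$$

Define a complex Gaussian field and a weight by
$$
\psi=\sum_\omega\sqrt{q_\omega}\,\xi_\omega b_\omega,\qquad
F=e^{-\rho^2-2a\rho}\prod_{x\in\Lambda}\Big[\cosh\big(\sqrt\beta\,\gamma\psi(x)\big)\,e^{-\lambda\gamma^2\psi(x)^2/2}\Big],
$$
where $\sqrt q=i\sqrt{|q|}$ for $q<0$. By (6), $\mathbb E\psi(x)^2=\rho$ and $\mathbb E|\psi(x)|^2\le CL$.

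**Lemma 4.** *We have $\mathbb EF>0$, and for every $g:\Lambda\to\mathbb R$,*
$$
\mathbf E\,e^{\sqrt\beta\langle g,X_\gamma\rangle}=e^{-\gamma^2\langle g,Kg\rangle/2}\;\frac{\mathbb E\big[e^{\langle g,\psi\rangle}F\big]}{\mathbb EF}.\tag{7}
$$

*Proof.* Note that $1+\lambda\gamma^{-2}q_\omega=(1-\lambda k_\omega)^{-1}>0$. So for either sign of $q_\omega$ and any real $t$, we have the absolutely convergent Gaussian integral
$$
\mathbb E\exp\Big(t\sqrt{q_\omega}\,\xi_\omega-\frac{\lambda q_\omega}{2\gamma^2}\xi_\omega^2\Big)=\sqrt{1-\lambda k_\omega}\;e^{\gamma^2k_\omega t^2/2}.
$$
For $f:\Lambda\to\mathbb R$, take $t=f_\omega$ and multiply over $\omega$. This gives
$$
\mathbb E\exp\Big(\langle f,\psi\rangle-\frac{\lambda\gamma^2}2\sum_x\psi(x)^2\Big)=Z\,e^{\gamma^2\langle f,Kf\rangle/2},
$$
with $Z>0$ independent of $f$. Choose $f=\sqrt\beta\,\gamma^{-3}\sigma+g$. Then
$$
\langle f,\psi\rangle=\sum_x\sqrt\beta\,\gamma\,\sigma(x)\psi(x)+\langle g,\psi\rangle,
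$$
$$
\frac{\gamma^2}2\langle f,Kf\rangle=H(\sigma)+\sqrt\beta\langle g,X_\gamma\rangle+\frac{\gamma^2}2\langle g,Kg\rangle .
$$
Sum over $\sigma$. The case $g=0$ shows that $\mathbb EF>0$, and dividing by that case gives (7). ∎

## 4. Nelson's estimate

For a complex linear combination $Y$ of the $\xi_\omega$, define Wick powers by $e^{tY-t^2\mathbb EY^2/2}=\sum_n\frac{t^n}{n!}{:}Y^n{:}$. Thus
$$
{:}Y^2{:}=Y^2-\mathbb EY^2,\qquad {:}Y^4{:}=Y^4-6Y^2\,\mathbb EY^2+3(\mathbb EY^2)^2 .
$$
As in the real case, the generating function shows that these have mean zero and that $\mathbb E[{:}Y^n{:}\,{:}Y'^n{:}]=n!\,(\mathbb EYY')^n$.

For $1\le R\le\infty$ put
$$
\psi_R=\sum_{|\omega|\le R}\sqrt{q_\omega}\,\xi_\omega b_\omega,\qquad U_R=\int\Big(\frac1{12}{:}\psi_R^4{:}-\frac a2{:}\psi_R^2{:}\Big),\qquad V=U_{\gamma^{-1/2}}.
$$
For $R\le\gamma^{-1/2}$ the field $\psi_R$ is real. In particular $V$ is real.

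**Lemma 5.** *For $1\le R\le R'\le\infty$ and $t>0$,*
$$
\|U_{R'}-U_R\|_2\le CR^{-1/2},\qquad \mathbb P(|U_{R'}-U_R|>t)\le Ce^{-c\,t^{1/2}R^{1/4}}.\tag{8}
$$
*Moreover, $\mathbb Ee^{-V}\ge1$ and $\|e^{-V}\|_2\le C$.*

*Proof.* Let $G_R(x)=\frac14\sum_{|\omega|\le R}|q_\omega|\cos(\pi\omega\cdot x)$. By (6), $\mathbb E[\psi_R(x)\overline{\psi_{R'}(y)}]=G_R(x-y)$. Parseval's identity and the Hausdorff–Young inequality, together with (3) for $s=2$ and $s=6/5$, give
$$
\|G_{R'}-G_R\|_{L^2(\Lambda)}\le CR^{-1},\qquad \|G_R\|_{L^6(\Lambda)}\le C\Big(\sum_\omega|q_\omega|^{6/5}\Big)^{5/6}\le C .
$$
For $n\in\{2,4\}$, the covariance formula for Wick powers and the Cauchy–Schwarz inequality now yield
$$
\begin{aligned}
\mathbb E\Big|\int\big({:}\psi_{R'}^n{:}-{:}\psi_R^n{:}\big)\Big|^2&=4\,n!\int\big(G_{R'}^n-G_R^n\big)\\
&\le C\int|G_{R'}-G_R|\,\big(|G_{R'}|+|G_R|\big)^{n-1}\le CR^{-1}.
\end{aligned}
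$$
This proves the first bound in (8). The second follows from the hypercontractive tail bound.

Since $\mathbb EV=0$, Jensen's inequality gives $\mathbb Ee^{-V}\ge1$.

For $R\le\gamma^{-1/2}$, the variable $\psi_R(x)$ is real with variance at most $C\log(2R)$. Minimising the quartic polynomial pointwise gives $U_R\ge-C_1\log^2(2R)$ for some constant $C_1$. Consequently, for every $R\ge1$,
$$
\mathbb P\big(V<-C_1\log^2(2R)-1\big)\le Ce^{-cR^{1/4}}.
$$
For $R\le\gamma^{-1/2}$ this follows from (8) with $t=1$, and for larger $R$ the event is empty. Taking $R=2^j$, we obtain
$$
\mathbb Ee^{-2V}\le C+C\sum_{j\ge0}e^{C(j+2)^2-c2^{j/4}}\le C.\qquad∎
$$

## 5. Comparing $F$ with $e^{-V}$

We first prove a crude bound on $F$. It is allowed to diverge, since it will only be used on a very unlikely event.

**Lemma 6.** $\|F\|_{3/2}\le e^{CL^8}$.

*Proof.* Put $\tau=\gamma L^2$ and $m=1-\lambda/\beta$. By (5), $0\le m\le\tau^2$. The factor of $F$ at $x$ is $h(\sqrt\beta\,\gamma\psi(x))$, where $h(z)=e^{-(1-m)z^2/2}\cosh z$.

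*One site.* For real $u$ let $W(u)=u^2/2-\log\cosh u$. Since $W(0)=W'(0)=0$ and $W''=\tanh^2$, we have $W(u)\ge c\min(u^2,u^4)$. As $\tau\to0$, it follows that
$$
\tau^2u^2-W(u)\le C\tau^4\qquad\text{for all }u\in\mathbb R.\tag{9}
$$
The identity $|\cosh(u+iv)|^2=\cosh^2u-\sin^2v$ and the inequality $\log(1-t)\le-t$ give
$$
\log|h(u+iv)|\le\frac{\tau^2u^2}2-W(u)+\frac12\Big(v^2-\frac{\sin^2v}{\cosh^2u}\Big).
$$
If $|v|\le\tau$, the last bracket equals $v^2-\sin^2v+\sin^2v\tanh^2u$, which is at most $\tau^4+\tau^2u^2$. If $|v|>\tau$, it is at most $v^2\le\frac54(|v|-\tau/10)^2$. In both cases (9) gives
$$
\log|h(u+iv)|\le C\tau^4+\tfrac58\big(|v|-\tau/10\big)_+^2 .
$$

*All sites.* Let $v(x)=\sqrt\beta\,\gamma\operatorname{Im}\psi(x)$. Summing over the $4\gamma^{-4}$ sites, and using $|\rho^2+2a\rho|\le CL^2$, we get
$$
|F|\le\exp\big(CL^8+\tfrac58d^2\big),\qquad d^2=\sum_{x\in\Lambda}\big(|v(x)|-\tau/10\big)_+^2 .
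$$
Each $v(x)$ is a centred Gaussian of variance at most $C\gamma^2L$. Hence $\mathbb Ed^2\le C\gamma^{-4}e^{-cL^3}\le1$.

Now $d$ is the Euclidean distance from $v$ to the cube $[-\tau/10,\tau/10]^\Lambda$. The vector $v$ is linear in $\xi$, and the first inequality in (3) gives
$$
\sum_xv(x)^2=\frac\beta{\gamma^2}\sum_{\omega:\,q_\omega<0}|q_\omega|\,\xi_\omega^2\le\frac\beta{2-\gamma^2}\sum_\omega\xi_\omega^2 .
$$
So $d$ is an $\ell$-Lipschitz function of $\xi$, with $\ell^2=\beta/(2-\gamma^2)\to\frac12$. By Gaussian concentration, $\mathbb P(d>1+t)\le e^{-0.99t^2}$. Since $\frac32\cdot\frac58=\frac{15}{16}<0.99$, we have $\|e^{5d^2/8}\|_{3/2}\le C$. ∎

**Proposition 7.** *$\|F-e^{-V}\|_{4/3}\to0$ as $\gamma\to0$.*

*Proof.* Consider the event
$$
\Omega=\Big\{\max_{x\in\Lambda}|\psi(x)|\le\gamma^{-1/4},\quad|U_\infty-V|\le\gamma^{1/8}\Big\}.
$$
A union bound over the sites and (8) give
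$$
\mathbb P(\Omega^c)\le C\gamma^{-4}e^{-c\gamma^{-1/2}/L}+Ce^{-c\gamma^{-1/16}}\le Ce^{-c\gamma^{-1/16}}.
$$
For small complex $z$ we have $\cosh z=\exp\big(z^2/2-z^4/12+O(|z|^6)\big)$. Using (5), we find that on $\Omega$
$$
\begin{aligned}
F&=\exp\Big(-\rho^2-2a\rho+\int\Big[\frac{\rho+a}2\psi^2-\frac{\beta^2}{12}\psi^4+O(\gamma^2|\psi|^6)\Big]\Big)\\
&=\exp\big(-U_\infty+O(\gamma^{1/2})\big)=\big(1+O(\gamma^{1/8})\big)\,e^{-V}.
\end{aligned}
$$
The second equality uses $\beta^2-1=O(\gamma^2L)$, $\int1=4$ and the definition of the Wick powers.

On $\Omega^c$ apply Hölder's inequality with $\frac34=\frac23+\frac1{12}$. Altogether,
$$
\|F-e^{-V}\|_{4/3}\le C\gamma^{1/8}\|e^{-V}\|_2+\big(\|F\|_{3/2}+\|e^{-V}\|_2\big)\,\mathbb P(\Omega^c)^{1/12}.
$$
By Lemmas 5 and 6, this is at most $C\gamma^{1/8}+C\exp(CL^8-c\gamma^{-1/16})$, which tends to $0$. ∎

## 6. Proof of Theorem 1

Lemma 5 and Proposition 7 give $\mathbb EF\ge\frac12$ and $\|F\|_{4/3}\le C$.

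For real $g$ put $S(g)=\sum_\omega|q_\omega|g_\omega^2$. The Gaussian variable $\operatorname{Re}\langle g,\psi\rangle$ has variance at most $S(g)$, so $\|e^{\langle g,\psi\rangle}\|_4\le e^{2S(g)}$. Also $\gamma^2|k_\omega|\le2|q_\omega|$, so $\gamma^2|\langle g,Kg\rangle|\le2S(g)$. Hölder's inequality in (7) therefore gives
$$
\mathbf E\,e^{\sqrt\beta\langle g,X_\gamma\rangle}\le Ce^{3S(g)}\qquad\text{for all }g:\Lambda\to\mathbb R.\tag{10}
$$

Fix $j\ge-1$ and $x\in\mathbb T^2$. Then $\delta_jX_\gamma(x)=\langle g,X_\gamma\rangle$ with
$$
g(y)=\frac14\sum_\omega\chi_j(\omega)e_\omega(x-y).
$$
The coefficients $g_\omega$ are bounded by $C$. They vanish outside the annulus (or ball) supporting $\chi_j$. So (3) with $s=1$ gives $S(\operatorname{Re}g)+S(\operatorname{Im}g)\le C$. Applying (10) to all real multiples of $\operatorname{Re}g$ and $\operatorname{Im}g$ shows that $\delta_jX_\gamma(x)$ has Gaussian tails, uniformly in $j$, $x$ and $\gamma$. Thus
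$$
\mathbf E|\delta_jX_\gamma(x)|^r\le(Cr)^{r/2},\qquad r\ge2 .
$$

By Bernstein's inequality, the trigonometric polynomial $P=\delta_jX_\gamma$ satisfies $\sup|\nabla P|\le C2^j\sup|P|$. Hence $|P|\ge\frac12\sup|P|$ on a disc of radius $c2^{-j}$, and so $\sup|P|^r\le C2^r4^j\int_{\mathbb T^2}|P|^r$. For $r\ge\max(2,3/\nu)$ we conclude that
$$
\mathbf E\|X_\gamma\|_{\mathcal C^{-\nu}}^r\le\sum_{j\ge-1}2^{-j\nu r}\,4^j\,(Cr)^{r/2}\le(C_\nu r)^{r/2}.
$$
Expanding the exponential gives the bound in Theorem 1 for small $c_\nu$. Tightness follows because $\mathcal C^{-\nu/2}$ embeds compactly in $\mathcal C^{-\nu}$. ∎

## 7. Proof of Theorem 2

The functions $b_\omega$, $\omega\in\mathbb Z^2$, form an orthonormal basis of $L^2(\mathbb T^2)$. We may therefore realise the limiting Gaussian field as
$$
\Phi=\sum_{\omega\in\mathbb Z^2}\sqrt{q^0_\omega}\,\xi_\omega b_\omega,\qquad q_\omega^0=(1+D\pi^2|\omega|^2)^{-1}.
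$$
By Lemma 3(b), $q_\omega\to q^0_\omega$ for each $\omega$. The series in (4) has uniformly small tails by Lemma 3(c), so
$$
a\longrightarrow A+\frac34+\frac14\sum_{\omega\in\mathbb Z^2\setminus\{0\}}\Big(\frac1{D\pi^2|\omega|^2}-q^0_\omega\Big)=a^0 .
$$

Define $U^0_R$ like $U_R$, with $\Phi_R$, $a^0$ and $\int_{\mathbb T^2}$ in place of $\psi_R$, $a$ and $\int$. The computation proving (8) applies unchanged and shows that $U_R^0$ converges in $L^2(\mathbb P)$ as $R\to\infty$. Its limit is, by definition, $U^0$.

For fixed $R$, the variable $U_R$ is a polynomial in a fixed finite set of the $\xi_\omega$. Its coefficients converge to those of $U_R^0$ as $\gamma\to0$. Since $\|V-U_R\|_2\le CR^{-1/2}$ once $\gamma^{-1/2}\ge R$, it follows that $V\to U^0$ in $L^2(\mathbb P)$. As $e^{-V}$ is bounded in $L^2(\mathbb P)$, we get $e^{-V}\to e^{-U^0}$ in $L^{4/3}(\mathbb P)$. By Proposition 7,
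$$
F\to e^{-U^0}\quad\text{in }L^{4/3}(\mathbb P).
$$

Let $g$ be a real trigonometric polynomial. For large $N$ we have $\langle g,X_\gamma\rangle=\int_{\mathbb T^2}gX_\gamma\,dx$. Moreover $e^{\langle g,\psi\rangle}\to e^{\Phi(g)}$ in $L^4(\mathbb P)$, and $\gamma^2\langle g,Kg\rangle\to0$. So (7) gives
$$
\mathbf E\,e^{\sqrt\beta\langle g,X_\gamma\rangle}\longrightarrow\frac{\mathbb E\big[e^{\Phi(g)}e^{-U^0}\big]}{\mathbb E\,e^{-U^0}} .
$$
The right side is the Laplace transform of $\mu$ at $g$. Since $\beta\to1$, every finite family of Fourier coefficients of $X_\gamma$ converges in law to the corresponding family under $\mu$. Together with the tightness from Theorem 1, this proves Theorem 2. ∎
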